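\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\an}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and the equimodular spectrum of a tensor]{Entropic characterization of the equimodular spectrum of a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{15A42, 15A69, 15A80}
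\keywords{Nonnegative tensors, equimodular spectrum, signed occupation measures, entropy maximization, tropical eigenvalues, log-majorization.}

\begin{abstract}
Friedland and Gaubert expressed the logarithm of the spectral radius of a nonnegative tensor $\cT$ as the maximum of an entropy over occupation measures. The spectral radius is the outer radius of the set of eigenvalues of all complex tensors whose entries have the moduli prescribed by $\cT$. We determine the whole of this set, for every nonnegative tensor of order at least three. It is a union of annuli, possibly exponentially many. Each of their radii is found by maximizing the same entropy over signed occupation measures, with sign patterns read from tropical data. We also bound the product of the $j$ largest eigenvalues of any complex tensor by an entropy maximum, and we extend to every $j$ the comparison between the classical and tropical spectral radii.
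\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations}
Let $\cT$ be a nonnegative tensor of order $d$ and dimension $n$. The main theorem of Friedland and Gaubert \cite[\S6.3]{FG} states that
\begin{equation}\label{FG}
\log\rho(\cT)=\max\{\Phi_\cT(\mu):\ \mu \text{ is an occupation measure of mass }1\},
\end{equation}
where $\Phi_\cT$ is a relative entropy, recalled in \S\ref{sec:def}. The same authors later studied the complexity of this problem and of its dual \cite{FG23}.

A tensor has $D=n(d-1)^{n-1}$ eigenvalues, which we order so that $|\lambda_1|\ge\dots\ge|\lambda_D|$. Formula \eqref{FG} concerns only the first. Since $\rho(\cT)$ is the largest value of $|\lambda_1(\cS)|$ over the complex tensors $\cS$ with $|\cS|=\cT$, it is the largest element of
\[
\Lambda(\cT):=\{|\lambda|:\ \lambda\text{ is an eigenvalue of some }\cS\text{ with }|\cS|=\cT\}.
\]
The eigenvalues of these tensors fill the circles with radii in $\Lambda(\cT)$, and form the \emph{equimodular spectrum} of $\cT$. This is the smallest inclusion region for eigenvalues that depends only on the moduli of the entries. We call the connected components of $(0,\infty)\setminus\Lambda(\cT)$ \emph{gaps}.

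For matrices, the equimodular spectrum is described by the work of Camion and Hoffman \cite{CH}, Levinger and Varga \cite{LV}, and Bradley \cite{Bra}. There are at most $n$ annuli, and each gap is governed by one permutation. For tensors, Li and Li \cite{LL} related the boundary of the minimal Ger\v{s}gorin set to the variant of this spectrum in which the diagonal is prescribed. We know of no earlier description of the inner gaps for $d\ge3$.

\subsection{Main results}
We show that the entropy in \eqref{FG} determines $\Lambda(\cT)$ completely, once occupation measures are allowed to have negative entries. Theorem~\ref{main} gives a necessary and sufficient condition for a radius to lie in a gap. It attaches to each gap an integer $j$ and a finite union $K$ of polyhedral cones of signed occupation measures, such that
\begin{align*}
\log\max_{|\cS|=\cT}|\lambda_{j+1}(\cS)|&=\max\{\Phi_\cT(\mu):\ \mu\in K \text{ has mass } 1\},\\
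\log\min_{|\cS|=\cT}|\lambda_{j}(\cS)|&=-\max\{\Phi_\cT(\mu):\ \mu\in K \text{ has mass } -1\}.
\end{align*}
These are the logarithms of the two ends of the gap. The entropy is concave on each cone, and the cones are selected by a combinatorial index computed from tropical data. No irreducibility or genericity is assumed. For the unbounded gap, $j=0$ and $K$ consists of the nonnegative measures, so the first formula is \eqref{FG}. The number of gaps can be exponential in $n$ already for $d=3$.

Our second result, Theorem~\ref{major}, applies to every index $j$, whether or not there is a gap. Every complex tensor $\cS$ satisfies
\[
\log|\lambda_1(\cS)\cdots\lambda_j(\cS)|\le\max_{\mu\in P_j}\Phi_{|\cS|}(\mu),
\]
where $P_j$ is a polytope of occupation measures of mass $j$, cut from the Newton polytope of the characteristic polynomial. For $j=1$ and $\cS\ge0$ equality holds, and this is again \eqref{FG}. For general $j$ we do not claim equality, but we prove tropical bounds from both sides. They extend to the whole spectrum the Cauchy-Birkhoff-Fujiwara type inequality of \cite[\S7]{FG}. For matrices, upper bounds of this kind are due to Schneider \cite{Sch} and to Akian, Gaubert and Marchesini \cite{AGM}.

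Several ideas come from the theory of amoebas. The dominance condition of \S\ref{sec:index} is the lopsidedness of \cite{Pur}. Entropy-like expressions along the boundary of a discriminant amoeba go back to the Horn-Kapranov uniformization \cite{Kap}. Passare, Sadykov and Tsikh \cite{PST} studied the complement of such an amoeba, relating its components to the vertices of the Newton polytope. The new point here is a degree argument that identifies exactly which convex inequalities define each component for the resultant. Lemma~\ref{dual} is the usual relative entropy duality of geometric programming, see \cite{CS}. The proof of Theorem~\ref{major} combines Jensen's formula, as in the Hadamard-Ostrowski-P\'olya bounds recalled in \cite{AGM}, with the convexity argument behind Ronkin functions \cite{PR} and the Bernstein-Walsh inequality.

\subsection{Organization of the paper}
In \S\ref{sec:def} we fix notation and introduce signed occupation measures. In \S\ref{sec:index} we define the index. In \S\ref{sec:main} we characterize the equimodular spectrum. In \S\ref{sec:major} we bound products of eigenvalues and compare them with tropical eigenvalues.

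\section{Tensors and signed occupation measures}\label{sec:def}
\subsection{Standard facts on tensors}
Throughout, $n\ge2$, $d\ge3$ and $k:=d-1$. We write $e_1,\dots,e_n$ for the standard basis, $\1$ for its sum, and $\Delta$ for the simplex of probability vectors in $\R^n$. Let $J:=\{\beta\in\Z_+^n:\sum_i\beta_i=k\}$.

As in \cite{FG}, tensors are symmetric in their last $k$ indices. We identify such a tensor $\cS$ with the array $(s_{i\beta})\in\C^{[n]\times J}$ of coefficients of the polynomial map
\[
\cS(x)_i=\sum_{\beta\in J}s_{i\beta}x^\beta .
\]
Each coefficient is an entry multiplied by the multinomial coefficient $\binom k\beta$. Hence $|\cS|=\cT$ has the same meaning for entries and for coefficients. Hadamard powers $\cT^{\circ p}$, the sum $\cT+\varepsilon$, and the $0$-$1$ pattern $\pat\cT$ are taken coefficientwise.

A number $\lambda$ is an eigenvalue of $\cS$ if $\cS(x)=\lambda x^{\circ k}$ for some $x\neq0$. The eigenvalues, with multiplicities, are the roots of the monic polynomial
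\[
\chi_\cS(z):=\Res\big(zx^{\circ k}-\cS(x)\big)
\]
of degree $D=nk^{n-1}$. We use the following properties of the resultant of $n$ forms of degree $k$ \cite[Ch.~13]{GKZ}. It has integer coefficients, it is homogeneous of degree $k^{n-1}$ in each form, and a linear substitution $A$ multiplies it by $(\det A)^{k^n}$.

If $\cT=(t_{i\beta})\ge0$, then $\rho(\cT)=|\lambda_1(\cT)|$ satisfies the Collatz-Wielandt formula \cite[\S3]{FG}
\begin{equation}\label{CW}
\rho(\cT)=\inf_{x>0}\max_{i}\cT(x)_i/x_i^k .
\end{equation}

\subsection{Signed occupation measures}
For $\mu\in\R^{[n]\times J}$ put $\mu_i:=\sum_\beta\mu_{i\beta}$, and call $m(\mu):=\sum_i\mu_i$ the \emph{mass} of $\mu$. We say that $\mu$ is a \emph{signed occupation measure} if
\begin{equation}\label{balance}
\sum_{i,\beta}\mu_{i\beta}(\beta-ke_i)=0,
\end{equation}
and an \emph{occupation measure} if in addition $\mu\ge0$. Equation \eqref{balance} is the balance condition as stated in \cite{FG23}; some versions of \cite{FG} print it with a superfluous factor $d-1$. The entropy of $\mu$ relative to $\cT\ge0$ is
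\[
\Phi_\cT(\mu):=\sum_{i,\beta}\mu_{i\beta}\log\frac{t_{i\beta}}{|\mu_{i\beta}|}+\sum_i\mu_i\log|\mu_i| .
\]
Terms with a zero factor are omitted, and $\log0=-\infty$. We only evaluate $\Phi_\cT$ at measures whose negative entries lie in the support of $\cT$, so its values belong to $[-\infty,\infty)$. It is positively homogeneous of degree one. For $\mu\ge0$ it is the function maximized in \cite{FG}, since the multinomial coefficients cancel inside the logarithm. A maximum over the empty set is $-\infty$.

\section{Dominant terms and the index of a selection}\label{sec:index}
\subsection{Regular arrays}
We treat $\lambda x_i^k$ as one more term of the $i$-th equation. Let $B:=J\cup\{*\}$, and define exponents $\kappa_{i\beta}:=\beta$ for $\beta\in J$ and $\kappa_{i*}:=ke_i$. An \emph{array} is an element $a$ of $\R_+^{[n]\times B}$. Its \emph{terms} in row $i$ at $x\ge0$ are the numbers $a_{ib}x^{\kappa_{ib}}$, $b\in B$. The array $a(\cT,r)$ is given by $a_{i\beta}=t_{i\beta}$ and $a_{i*}=r$.

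Let $p\in[1,\infty]$. A term is \emph{$p$-dominant} if it is strictly larger than the $\ell_p$ norm of the other terms of its row. The array $a$ is \emph{$p$-regular} if at every $x\in\Delta$ some row has a $p$-dominant term. For $p=1$ we simply say \emph{dominant} and \emph{regular}. For $p=\infty$ we say \emph{tropically regular}.

Since $\Delta$ is compact, the set
\[
\cU:=\{(a,p):\ a\text{ is $p$-regular}\}
\]
is open in $\R_+^{[n]\times B}\times[1,\infty]$. A $p$-regular array is $p'$-regular for all $p'\ge p$. For finite $p$, the substitution $x\mapsto x^{\circ p}$ shows that $a$ is $p$-regular if and only if $a^{\circ p}$ is regular.

\begin{lemma}\label{polygon}
An array $a$ fails to be regular if and only if there are a complex array $f$ with $|f|=a$ and a vector $x\neq0$ such that $\sum_bf_{ib}x^{\kappa_{ib}}=0$ for all $i$. In particular, $r\in\Lambda(\cT)$ if and only if $a(\cT,r)$ is not regular. Every nonregular array is a limit of positive nonregular arrays.
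\end{lemma}
\begin{proof}
Nonnegative numbers are the moduli of complex numbers with sum zero exactly when none exceeds the sum of the others. This proves the first claim, and shows that we may take $x\in\Delta$. The second claim follows because each row of $f$ may be multiplied by a number of modulus one.

For the last claim, choose in each row some $b_i$ with $x^{\kappa_{ib_i}}\ne0$. Replace $x$ by a nearby positive vector, replace the $f_{ib}$ with $b\ne b_i$ by nearby nonzero numbers, and solve the $i$-th equation for $f_{ib_i}$. The solution is close to the old value, and it is nonzero for a generic choice.
\end{proof}

\subsection{The index}
A \emph{selection} $\alpha=(\alpha_1,\dots,\alpha_n)\in B^n$ picks one term in each row. It is \emph{spanning} if all coordinates of $\sum_i\kappa_{i\alpha_i}$ are positive. Let $Y:=\{y\in\R^n:\sum_iy_i=0\}$. For a positive array $a$ and $y\in Y$ put
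\begin{equation}\label{defh}
h_i(y):=\log\frac{\big\|(a_{ib}e^{\an{\kappa_{ib},y}})_{b\ne\alpha_i}\big\|_p}{a_{i\alpha_i}e^{\an{\kappa_{i\alpha_i},y}}} .
\end{equation}
This function is jointly convex in $(\log a,y)$. It is negative exactly when $\alpha_i$ is $p$-dominant at $e^y$.

If $\alpha$ is spanning, then
\begin{equation}\label{coercive}
\max_ih_i(y)\ge\max_ly_l-\min_ly_l-\log\frac{\max a}{\min a}.
\end{equation}
This is clear for $y=0$. Otherwise let $y_l$ be a largest and $y_{l'}$ a smallest coordinate. Take a row $i$ in which the $l'$-th coordinate of $\kappa_{i\alpha_i}$ is positive, and compare $\alpha_i$ with the term $ke_l$.

For a spanning $\alpha$ consider the map
\[
G:Y\times\R\to\R^n,\qquad G(y,\tau):=h(y)+\tau\1 ,
\]
where $Y\times\R$ is identified with $\R^n$ by $(y,\tau)\mapsto y+\tau\1$. By \eqref{coercive}, the zeros of $G$ with $\tau\ge0$ are bounded, locally uniformly in $a$ and uniformly in $p$.

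If $a$ is $p$-regular, no zero has $\tau=0$. Indeed, when $h_i(y)=0$, the term $\alpha_i$ is not $p$-dominant, and neither is any other term of row $i$, because $\alpha_i$ is at least as large. Hence the Brouwer degree
\[
\iota_\alpha(a,p):=\deg\big(G,\ Y\times(0,\infty),\ 0\big)
\]
is defined. By homotopy invariance \cite[Ch.~1]{Dei}, it is locally constant on the part of $\cU$ where $a>0$.

Every point of $\cU$ has a box neighborhood in $\cU$, and the points of this box with $a>0$ form a connected dense subset. So $\iota_\alpha$ extends uniquely to a locally constant function on $\cU$. Increasing $p$ does not leave $\cU$, hence $\iota_\alpha(a,p)=\iota_\alpha(a,\infty)$. We call this integer the \emph{index} $\iota_\alpha(a)$.

For a tropically regular array $a$, let
\[
\cA(a):=\{\alpha\text{ spanning}:\ \iota_\alpha(a)\ne0\}
\]
be the set of \emph{active} selections. It is locally constant in $a$. It is unchanged when $a$ is multiplied by a positive number or raised to a positive Hadamard power, since for $p=\infty$ this changes $G$ only by dilations.

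\begin{rem}
The index is a finite combinatorial quantity. By local constancy we may assume that $a$ is positive and generic. For $p=\infty$ the map $G$ is piecewise affine, and therefore
\[
\iota_\alpha(a)=\sum_b\operatorname{sgn}\det\big(\kappa_{ib_i}-\kappa_{i\alpha_i}+\tfrac1n\1\big)_{i\in[n]} .
\]
The sum runs over the selections $b$ for which there is a point $e^y$ where, in every row, $\alpha_i$ is the largest term, $b_i$ is the second largest, and their ratio is the same for all rows. For $n=2$, cut the line $Y$ at the points where the largest term of a row changes. The active selections are those of the bounded intervals whose two ends come from different rows.
\end{rem}

\section{Entropic characterization of the equimodular spectrum}\label{sec:main}
\subsection{Statement of the characterization}
Extend a signed occupation measure to $[n]\times B$ by $\mu_{i*}:=-\mu_i$. Its rows then sum to zero, and \eqref{balance} reads $\sum_{i,b}\mu_{ib}\kappa_{ib}=0$. To a selection $\alpha$ we attach the polyhedral cone
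\[
K_\alpha:=\{\mu\text{ signed occupation measure}:\ \mu_{ib}\ge0\text{ whenever }b\ne\alpha_i\}.
\]
Thus $K_{(*,\dots,*)}$ is the cone of occupation measures. Lemmas~\ref{survive} and~\ref{dual} below show that $\Phi_\cT$ is defined and concave on $K_\alpha$ whenever $\alpha$ is active for $a(\cT,r)$.

\begin{theorem}[Entropic characterization of the equimodular spectrum]\label{main}
Let $\cT$ be a nonnegative tensor and let $r_0>0$.
\begin{enumerate}
\item If $a(\cT,r_0)$ is not tropically regular, then $r_0\in\Lambda(\cT)$. Otherwise let $K$ be the union of the cones $K_\alpha$ with $\alpha\in\cA(a(\cT,r_0))$, and put
\[
I:=\{r>0:\ \Phi_\cT(\mu)<m(\mu)\log r\text{ for all }\mu\in K\setminus\{0\}\}.
\]
Then $I$ is empty or is a gap, and $r_0\notin\Lambda(\cT)$ if and only if $r_0\in I$. In particular, every gap arises in this way.
\item If $I=(r_-,r_+)$ is a gap, then
\begin{equation}\label{ends}
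\log r_-=\max_{\mu\in K,\ m(\mu)=1}\Phi_\cT(\mu),\qquad
\log r_+=-\max_{\mu\in K,\ m(\mu)=-1}\Phi_\cT(\mu).
\end{equation}
All tensors $\cS$ with $|\cS|=\cT$ have the same number $j$ of eigenvalues of modulus at least $r_+$. Whenever the indices lie in $[D]$,
\[
r_-=\max_{|\cS|=\cT}|\lambda_{j+1}(\cS)|,\qquad r_+=\min_{|\cS|=\cT}|\lambda_j(\cS)| .
\]
\item Each end $r\in(0,\infty)$ of a gap is an eigenvalue of a real tensor $\cS$ with $|\cS|=\cT$, with an eigenvector $u\ge0$. If $\cT>0$, one can choose $\cS$ and $u>0$ so that the corresponding maximum in \eqref{ends} is attained at $\mu_{i\beta}=w_is_{i\beta}u^\beta$ for some $w\in\R^n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the characterization}
We first show that the terms of an active selection are simultaneously dominant somewhere. We then show that regularity can only be lost when this fails for some active selection.

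\begin{lemma}\label{survive}
Let $a$ be $p$-regular and let $\alpha\in\cA(a)$. Then there is $x>0$ at which every $\alpha_i$ is $p$-dominant. In particular, $a_{i\alpha_i}>0$ for all $i$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ such that every positive array $a'$ within distance $\varepsilon$ of $a$, in the sup norm, is $p$-regular and has $\iota_\alpha(a')\ne0$. For such $a'$ the map $G$ has a zero with $\tau>0$. So the set $R(a'):=\{y:\max_ih_i(y)<0\}$ is nonempty.

Suppose that $a_{i\alpha_i}=0$. Start from $a'=a+\varepsilon$ and let the entry $a'_{i\alpha_i}$ decrease to $0$. The sets $R(a')$ shrink, so by \eqref{coercive} they stay in a fixed bounded set. On that set $h_i\to+\infty$ uniformly, which is a contradiction.

Hence all $a_{i\alpha_i}$ are positive. Let $a'$ agree with $a$ at the entries $(i,\alpha_i)$ and with $a+\varepsilon$ elsewhere. Then $x=e^y$ has the required property for any $y\in R(a')$.
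\end{proof}

\begin{lemma}\label{boundary}
Let $a$ be a positive array that is not regular but is a limit of regular arrays. Then there is a spanning selection $\alpha$ with the following properties, where $h$ is defined with $p=1$.
\begin{enumerate}
\item There are $y_0\in Y$ and $\xi_1,\dots,\xi_n>0$ such that $h(y_0)=0$ and $\sum_i\xi_i\nabla h_i(y_0)=0$. Consequently $\max_ih_i\ge0$ on $Y$.
\item The selection $\alpha$ is active for every regular array close enough to $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a row \emph{slack} at a point if each of its terms is strictly smaller than the sum of the others. There is no point at which all rows are slack, since otherwise no array near $a$ would be regular.

Take $x\in\Delta$ at which no term is dominant. It is not a vertex $e_l$, because there a row $i\neq l$ has exactly one nonzero term. So every row has at least $k+1\ge3$ nonzero terms at $x$. Let $N$ be the set of rows that are not slack at $x$. A row $i\in N$ has a unique term $\alpha_i$ equal to the sum of the others. Each of its remaining terms is strictly smaller than the sum of the others.

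We claim that $x>0$. If not, replace the zero coordinates of $x$ by a small $\varepsilon>0$. The nonzero terms do not change, and every row acquires new small positive terms. All rows become slack, which is impossible. After scaling we may thus write $x=e^{y_0}$ with $y_0\in Y$.

Since $k\ge2$, the set $J$ with one point removed still affinely spans the hyperplane containing $J$. Hence $h_i$ is strictly convex on $Y$ for $i\in N$. Let $g_i:=\nabla h_i(y_0)\in Y$. Suppose that some nonzero $\eta\in Y$ satisfies $\an{g_i,\eta}\ge0$ for all $i\in N$. Then $h_i(y_0+\varepsilon\eta)>0$ for $i\in N$, so all rows are slack at $e^{y_0+\varepsilon\eta}$ for small $\varepsilon>0$. Therefore no such $\eta$ exists, and $0$ is interior to the convex hull of the $g_i$ in $Y$.

As $\dim Y=n-1$, this forces $N=[n]$. The $g_i$ are then affinely independent, and $\sum_i\xi_ig_i=0$ with all $\xi_i>0$. By convexity $\sum_i\xi_ih_i\ge0$ on $Y$, which proves (1). The selection $\alpha$ is spanning: if the $l$-th coordinate of every $\kappa_{i\alpha_i}$ were zero, the projection of $e_l$ onto $Y$ would be a forbidden direction $\eta$.

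If $h(y)\le0$, then $\an{g_i,y_0-y}\ge0$ for all $i$, so $y=y_0$. Thus $(y_0,0)$ is the only zero of $G$ with $\tau\ge0$. The differential of $G$ there is $(\eta,\tau)\mapsto(\an{g_i,\eta}+\tau)_i$, which is invertible because the $g_i$ are affinely independent.

Now let $a'$ be close to $a$. By the implicit function theorem, its map $G$ has a unique zero $(y',\tau')$ near $(y_0,0)$, and this zero is nondegenerate. By \eqref{coercive} and compactness, there is no other zero with $\tau\ge0$. If $\tau'\le0$, then no $\alpha_i$ is dominant at $e^{y'}$, and by continuity no other term is dominant there. So if $a'$ is regular, then $\tau'>0$ and $\iota_\alpha(a')=\pm1$.
\end{proof}

\begin{proposition}\label{component}
Let $a^0$ be tropically regular. For an arbitrary array $a$ the following are equivalent.
\begin{enumerate}
\item The array $a$ is regular and $\cA(a)=\cA(a^0)$.
\item For every $\alpha\in\cA(a^0)$ there is $x>0$ at which all the terms $\alpha_i$ of $a$ are dominant.
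\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{survive} shows that (1) implies (2). Let $U\subseteq V$ be the sets of positive arrays satisfying (1) and (2) respectively. By the joint convexity of \eqref{defh}, the set $\log V$ is convex, so $V$ is connected.

The set $U$ is open. It is nonempty, since it contains $a^{\circ p}$ when $a$ is positive and close to $a^0$ and $p$ is large.

We show that $U$ is closed in $V$. Let $a\in V$ be a limit of points of $U$. If $a$ were not regular, Lemma~\ref{boundary} would give $\alpha\in\cA(a^0)$ with $\max_ih_i\ge0$ on $Y$, contrary to (2). So $a$ is regular, and $a\in U$ because $\cA$ is locally constant. Hence $U=V$.

Finally, let $a$ be any array satisfying (2). This condition is open, so all positive arrays near $a$ lie in $U$. By the last claim of Lemma~\ref{polygon}, $a$ is regular. Local constancy gives $\cA(a)=\cA(a^0)$.
\end{proof}

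For an array $a$ set
\[
\Psi_a(\mu):=\sum_{i\in[n],\,b\in B}\mu_{ib}\log\frac{a_{ib}}{|\mu_{ib}|},
\qquad\text{so that}\qquad
\Psi_{a(\cT,r)}(\mu)=\Phi_\cT(\mu)-m(\mu)\log r .
\]

\begin{lemma}\label{dual}
Let $\alpha$ be a selection with $a_{i\alpha_i}>0$ for all $i$. Then $\Psi_a$ is concave on $K_\alpha$. There is $x>0$ at which all the $\alpha_i$ are dominant if and only if $\Psi_a<0$ on $K_\alpha\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\nu\in\R^{[n]\times B}$ have zero row sums and satisfy $\nu_{ib}\ge0$ for $b\ne\alpha_i$. With $\xi_i:=\sum_{b\neq\alpha_i}\nu_{ib}=-\nu_{i\alpha_i}$ we have
\[
\Psi_a(\nu)=\sum_i\sum_{b\ne\alpha_i}\nu_{ib}\log\frac{a_{ib}\,\xi_i}{a_{i\alpha_i}\nu_{ib}} .
\]
This is concave, by the joint convexity of relative entropy.

Let $Q$ be the compact convex set of those $\nu$ that also satisfy $\sum_i\xi_i=1$ and vanish wherever $a$ does. The function $\Psi_a$ is finite and continuous on $Q$. Define $h_i$ by \eqref{defh} with $p=1$, allowing the value $-\infty$. The Gibbs variational formula, applied in each row, gives
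\[
\max_ih_i(y)=\max_{\nu\in Q}\Big(\Psi_a(\nu)+\Big\langle\sum_{i,b}\nu_{ib}\kappa_{ib},\,y\Big\rangle\Big).
\]
The vector $\sum\nu_{ib}\kappa_{ib}$ lies in $Y$. Sion's minimax theorem \cite{Sion} therefore yields
\[
\inf_{y\in Y}\max_ih_i(y)=\max\Big\{\Psi_a(\nu):\ \nu\in Q,\ \sum_{i,b}\nu_{ib}\kappa_{ib}=0\Big\}.
\]
Up to a positive factor, the $\nu$ on the right are the nonzero elements of $K_\alpha$ at which $\Psi_a>-\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) A regular array is tropically regular, so the first claim follows from Lemma~\ref{polygon}. Suppose that $a^0:=a(\cT,r_0)$ is tropically regular. By Lemma~\ref{survive} with $p=\infty$, Lemma~\ref{dual} applies to $a(\cT,r)$ for every $r>0$ and every $\alpha\in\cA(a^0)$. Together with Proposition~\ref{component} and Lemma~\ref{polygon}, it gives
\[
I=\{r>0:\ r\notin\Lambda(\cT)\text{ and }\cA(a(\cT,r))=\cA(a^0)\}.
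\]
Thus $r_0\notin\Lambda(\cT)$ if and only if $r_0\in I$. Moreover, $I$ is open and closed in the open set $(0,\infty)\setminus\Lambda(\cT)$. It is an interval by its definition. So it is empty or is a gap.

(2) Every $\mu\in K$ of mass $1$ satisfies $\Phi_\cT(\mu)\le\log r_-$. This proves the first formula of \eqref{ends} when $r_-=0$. If $r_->0$, then $r_-\notin I$, so some nonzero $\mu\in K$ satisfies
\[
m(\mu)\log r_-\le\Phi_\cT(\mu)<m(\mu)\log r\qquad\text{for all }r\in I .
\]
Hence $m(\mu)>0$, and $\mu/m(\mu)$ attains the value $\log r_-$. The same argument applies to $r_+$.

The tensors with $|\cS|=\cT$ form a connected set, and none has an eigenvalue with modulus in $I$. So $j$ is constant, and $|\lambda_{j+1}(\cS)|\le r_-$ and $|\lambda_j(\cS)|\ge r_+$. Both bounds are attained, because the ends of $I$ that are positive and finite belong to $\Lambda(\cT)$.

(3) Assume first that $\cT>0$. Apply Lemma~\ref{boundary} to $a=a(\cT,r)$. It gives $\alpha\in\cA(a^0)$, a vector $u:=e^{y_0}$ and multipliers $\xi_i$. Let $\epsilon_{ib}:=-1$ for $b=\alpha_i$, and $\epsilon_{ib}:=1$ otherwise. Put
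\[
s_{i\beta}:=-\epsilon_{i*}\epsilon_{i\beta}\,t_{i\beta},\qquad
\mu_{ib}:=\xi_i\,\epsilon_{ib}\,\frac{a_{ib}u^{\kappa_{ib}}}{a_{i\alpha_i}u^{\kappa_{i\alpha_i}}} .
\]
The equality $h(y_0)=0$ says that $\cS(u)=ru^{\circ k}$, and also that the rows of $\mu$ sum to zero. The equality $\sum_i\xi_i\nabla h_i(y_0)=0$ says that $\sum\mu_{ib}\kappa_{ib}=0$. So $\mu\in K_\alpha\setminus\{0\}$.

The quantity $\log(a_{ib}/|\mu_{ib}|)+\an{\kappa_{ib},y_0}$ depends only on $i$. Hence $\Psi_a(\mu)=0$, that is, $\Phi_\cT(\mu)=m(\mu)\log r$. As in (2), a positive multiple of $\mu$ attains the maximum, and it has the stated form.

Now let $\cT\ge0$ and, say, $r=r_-$. Every $r'\in I$ lies, for small $\varepsilon>0$, in a gap $(r_-^\varepsilon,r_+^\varepsilon)$ of $\cT+\varepsilon$ with the same set $K$. So $\limsup r_-^\varepsilon\le r_-$ as $\varepsilon\to0$. If $\mu$ attains the first maximum in \eqref{ends}, then
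\[
\log r_-^\varepsilon\ge\Phi_{\cT+\varepsilon}(\mu)\longrightarrow\log r_- .
\]
Thus $r_-^\varepsilon\to r_-$. A subsequential limit of the real tensors and normalized eigenvectors constructed for $\cT+\varepsilon$ has the required properties. The case $r=r_+$ is symmetric.
\end{proof}

\subsection{Consequences and an example}
\begin{corollary}[Friedland and Gaubert \cite{FG}]\label{outer}
The unbounded gap is $(\rho(\cT),\infty)$, its only active selection is $(*,\dots,*)$, and \eqref{FG} holds.
\end{corollary}
\begin{proof}
As $r\to\infty$, the array $a(\cT,r)/r$ tends to the regular array $a^0=a(0,1)$. By Lemma~\ref{survive}, only $(*,\dots,*)$ can be active for $a^0$. It is active, since otherwise Proposition~\ref{component} would make the zero array regular. By \eqref{CW}, the terms $*$ of $a(\cT,r)$ are simultaneously dominant at some $x>0$ exactly when $r>\rho(\cT)$. Now apply Proposition~\ref{component} and \eqref{ends}.
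\end{proof}

\begin{rem}
Theorem~\ref{main} also decides whether $0\in\Lambda(\cT)$: this fails exactly when some gap has $j=D$.

More generally, we have shown that an array $a$ is regular if and only if it is tropically regular and $\Psi_a<0$ on $K_\alpha\setminus\{0\}$ for all $\alpha\in\cA(a)$. With $a_{i*}=0$, this is a tensor version of the Camion-Hoffman theorem. With $a_{i*}=|z-s_{i,ke_i}|$, $a_{i,ke_i}=0$ and $a_{i\beta}=|s_{i\beta}|$ otherwise, it decides whether $z$ is an eigenvalue of a tensor having the diagonal and the off-diagonal moduli of $\cS$. This is the setting of \cite{LV,LL}.
\end{rem}

\begin{example}
For $d=3$ there can be at least $2^{n-2}$ annuli. Let $\cS(x)_i=x_i(Ax)_i$ for a matrix $A$. By considering the support of an eigenvector, one sees that the eigenvalues of $\cS$ are those of the principal submatrices $A_N$ of $A$.

Fix generic numbers $w_{il}\in[0,1]$ for $i<l$, and $M>n^2$. Prescribe $|A_{il}|=e^{\sigma w_{il}}$ for $i<l$ and $|A_{n1}|=e^{-\sigma M}$, and let the other entries be zero. Then $A_N$ is nilpotent unless $1,n\in N$. If $1,n\in N$, the cycles of $A_N$ are the increasing paths from $1$ to $n$ in $N$, closed by the arc $(n,1)$.

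The cycle through all of $N$ has strictly the largest mean logarithmic weight, say $\sigma\ell_N$. Therefore, as $\sigma\to\infty$, all eigenvalues of $A_N$ have modulus $(1+o(1))e^{\sigma\ell_N}$, uniformly in the phases. The $2^{n-2}$ numbers $\ell_N$ are distinct. So for large $\sigma$ they give distinct components of $\Lambda(|\cS|)$.
\end{example}

\section{Entropic and tropical bounds for products of eigenvalues}\label{sec:major}
Expand the characteristic polynomial as
\[
\chi_\cS(z)=\sum_{\mu\in E}c_\mu\,s^\mu z^{D-m(\mu)},
\]
where $E\subset\Z_+^{[n]\times J}$ is finite and the $c_\mu$ are nonzero integers. The properties of the resultant recalled in \S\ref{sec:def} show that $\chi_\cS$ is unchanged by the scalings $s_{i\beta}\mapsto s_{i\beta}u^\beta/u_i^k$. Hence the polytope $P:=\operatorname{conv}E$ consists of occupation measures. They satisfy $\mu_i\le k^{n-1}$ for all $i$.

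For $0\le j\le D$ the slice $P_j:=\{\mu\in P:m(\mu)=j\}$ is nonempty. Put
\[
\Gamma_j(w):=\max_{\mu\in P_j}\an{\mu,w},\qquad L_j(\cS):=\log|\lambda_1(\cS)\cdots\lambda_j(\cS)|,
\]
the latter for integer $j$. Both quantities are concave in $j$ and vanish for $j=0$. So there are numbers $\gamma_1\ge\dots\ge\gamma_D\ge0$ such that
\[
\log(\gamma_1\cdots\gamma_j)=\Gamma_j(\log\cT)\qquad(j\in[D]).
\]
We call them the \emph{tropical eigenvalues} of $\cT\ge0$. For matrices they are the algebraic tropical eigenvalues used in \cite{AGM}. We write $\mathbb E$ for the average over the tensors $\cS$ with $|\cS|=\cT$, with independent uniform phases of the coefficients.

\begin{theorem}[Entropic bound for the whole spectrum]\label{major}
For every nonnegative tensor $\cT$ and every $j\in[D]$,
\begin{multline}\label{chain}
\log(\gamma_1\cdots\gamma_j)\le\mathbb E\,L_j(\cS)\le\max_{|\cS|=\cT}L_j(\cS)\\
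\le\max_{\mu\in P_j}\Phi_\cT(\mu)\le\log(\gamma_1\cdots\gamma_j)+j\log\rho(\pat\cT).
\end{multline}
The third inequality is an equality whenever $\cT$ has at least $j$ eigenvalues of modulus $\rho(\cT)$, and in particular for $j=1$.
\end{theorem}
\begin{proof}
We first treat positive tensors $\cT=e^w$. Let $f(w)$ be the maximum and $g(w)$ the average of $L_j$ over $|\cS|=e^w$.

\emph{Convexity.} Let $M(\cS)$ be the $j$-th compound of the companion matrix of $\chi_\cS$. Then $L_j=\log\rho(M)$ is the decreasing limit of the plurisubharmonic functions $2^{-l}\log\|M^{2^l}\|$. It is therefore plurisubharmonic, and it is continuous with values in $[-\infty,\infty)$. Maxima and averages of such a function over the tori $|\cS|=e^w$ are convex in $w$ \cite[Ch.~I, \S5]{Dem}. Both $f$ and $g$ are finite, since $L_j\ge\frac jD\log|\Res\cS|$ and the right side is integrable on each torus.

\emph{Growth.} Let $C:=\log\sum_\mu|c_\mu|$. Jensen's formula on the circle $|z|=e^\ell$ gives
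\[
L_j(\cS)+(D-j)\ell\le\sum_{l=1}^D\log\max(e^\ell,|\lambda_l|)\le C+\max_{\mu\in P}\big(\an{\mu,w}+(D-m(\mu))\ell\big).
\]
Subtract $(D-j)\ell$ and minimize over $\ell\in\R$. Linear programming duality yields $g\le f\le C+\Gamma_j$.

For $\varphi\in\{f,g\}$, the quotient $(\varphi(w+\sigma v)-\varphi(w))/\sigma$ is nondecreasing in $\sigma>0$. Its limit is at most $\Gamma_j(v)$, because $\Gamma_j$ is sublinear. Thus
\begin{equation}\label{lip}
\varphi(w+v)\le\varphi(w)+\Gamma_j(v)\qquad\text{for all }w,v .
\end{equation}

\emph{The entropic upper bound.} Let $\pi$ be a positive tensor with $\sum_\beta\pi_{i\beta}=1$ for all $i$. If $|\cS|=\pi$, then every eigenvalue of $\cS$ has modulus at most $1$, as one sees at a largest coordinate of an eigenvector. So $f(\log\pi)\le0$, and \eqref{lip} gives $f(w)\le\Gamma_j(w-\log\pi)$. The function $\an{\mu,w-\log\pi}$ is linear in $\mu\in P_j$ and convex in $\pi$. By Sion's theorem and Gibbs' inequality,
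\[
f(w)\le\max_{\mu\in P_j}\inf_\pi\an{\mu,w-\log\pi}=\max_{\mu\in P_j}\Phi_\cT(\mu).
\]

\emph{The tropical lower bound.} Let $\bar\mu$ be a vertex of $P_j$. Choose $v$ such that $\bar\mu$ is the only maximizer of $\an{\cdot,v}$ on $P_j$, and such that $\an{\cdot,v}$ is injective on $E$. Consider the upper boundary of the convex hull of the points $(m(\mu),\an{\mu,v})$, $\mu\in E$. Each of its vertices comes from one $\mu\in E$, which for a suitable $\ell$ is the only maximizer of $\an{\mu,v}-m(\mu)\ell$ on $E$.

Let $|\cS|=e^{w+\sigma v}$ and $|z|=e^{\sigma\ell}$. As $\sigma\to\infty$,
\[
\chi_\cS(z)=(1+o(1))\,c_\mu s^\mu z^{D-m(\mu)},
\]
uniformly in all phases. By Rouch\'e's theorem, exactly $m(\mu)$ eigenvalues lie outside this circle. Jensen's formula and $|c_\mu|\ge1$ then give
\[
L_{m(\mu)}(\cS)\ge\an{\mu,w+\sigma v}-o(1).
\]

The point $\bar\mu$ is a convex combination of at most two such exponents $\mu$, because that combination maximizes $\an{\cdot,v}$ on $P_j$. Concavity of $L_j$ in $j$ now shows that $g(w+\sigma v)\ge\an{\bar\mu,w+\sigma v}-o(1)$. By \eqref{lip},
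\[
g(w)\ge g(w+\sigma v)-\sigma\an{\bar\mu,v}\ge\an{\bar\mu,w}-o(1).
\]
Since $\bar\mu$ was an arbitrary vertex, $g(w)\ge\Gamma_j(w)$.

\emph{Nonnegative tensors.} Apply the two bounds to $\cT+\varepsilon$ and let $\varepsilon\searrow0$. On the compact set $P_j$, the continuous functions $\Phi_{\cT+\varepsilon}$ decrease to $\Phi_\cT$, so their maxima converge to its maximum. With the continuity of $L_j$, this gives the third inequality of \eqref{chain}. The first follows from $\Gamma_j(\log\cT)\le\Gamma_j(\log(\cT+\varepsilon))$ and Fatou's lemma, since $L_j$ is locally bounded above. The second is trivial.

If $\mu\in P_j$ is supported on the support of $\cT$, then $\Phi_\cT(\mu)=\an{\mu,\log\cT}+\Phi_{\pat\cT}(\mu)$. By \eqref{FG}, the last term is at most $j\log\rho(\pat\cT)$. This proves the fourth inequality. Finally, \eqref{FG} gives $\Phi_\cT\le j\log\rho(\cT)$ on $P_j$, which proves the statement on equality.
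\end{proof}

The polytope $P_j$ can be replaced by a larger one with an explicit description.

\begin{corollary}
For every complex tensor $\cS$ and every $j\in[D]$,
\[
L_j(\cS)\le\max\{\Phi_{|\cS|}(\mu):\ \mu\text{ occupation measure},\ m(\mu)=j,\ \mu_i\le k^{n-1}\text{ for all }i\}.
\]
In particular, list the sums $R_i=\sum_\beta|s_{i\beta}|$, each repeated $k^{n-1}$ times. Then $|\lambda_1\cdots\lambda_j|$ is at most the product of the $j$ largest numbers in this list.
\end{corollary}
\begin{proof}
The set on the right contains $P_j$. Gibbs' inequality gives $\Phi_{|\cS|}(\mu)\le\sum_i\mu_i\log R_i$.
\end{proof}

The tropical eigenvalues also identify the integer $j$ attached to a gap.

\begin{corollary}
In Theorem~\ref{main}(2), $j$ is the number of tropical eigenvalues of $\cT$ that are at least $r_+$, and the others are at most $r_-$.
\end{corollary}
\begin{proof}
Let $r\in I$. The array $a(\cT^{\circ p},r^p)$ is regular for all $p\ge1$. By continuity, every $\cS$ with $|\cS|=\cT^{\circ p}$ has exactly $j$ eigenvalues of modulus greater than $r^p$. So $L_l(\cS)-lp\log r$ is maximal at $l=j$.

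By \eqref{chain}, the maximum of $L_l$ over these tensors is $p\,\Gamma_l(\log\cT)+O(1)$. Letting $p\to\infty$, we find that $\Gamma_l(\log\cT)-l\log r$ is maximal at $l=j$. Hence $\gamma_j\ge r\ge\gamma_{j+1}$ whenever these are defined. This holds for every $r\in I$.
\end{proof}

\begin{rem}
In \cite{FG}, tropical quantities and patterns are formed from the entries $t_{i\beta}/\binom k\beta$ rather than from the coefficients. The chain \eqref{chain} holds with that convention too. The first term can only decrease, and the proof of the last inequality is unchanged. For $j=1$ we then recover $\rho_{\rm trop}(\cT)\le\rho(\cT)\le n^{d-1}\rho_{\rm trop}(\cT)$ from \cite[\S7]{FG}.
\end{rem}

\begin{rem}
Theorem~\ref{main} gives the extreme values of $|\lambda_j|$ that border a gap. For the other indices we only have the bounds \eqref{chain}. An exact formula for $\max_{|\cS|=\cT}L_j(\cS)$, valid for all $j$, would have to be of another nature. Already for a matrix $T$ with $T^{\circ2}$ doubly stochastic, Hadamard's inequality shows that this maximum is $0$ at $j=n$ exactly when $T$ is the modulus of a unitary matrix.
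\end{rem}

\end{document}
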